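\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\hC}{\widehat C}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title[Liouville systems on the sphere]{On Liouville systems at non-critical parameters: Non-existence on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Liouville system
$$\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\right)=0,\quad i=1,\dots,n,$$
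on a closed surface $M$. A single equation of this type is solvable on every surface and for every smooth positive weight, unless its mass belongs to a discrete critical set. We prove that no such theorem holds for systems. On the two-sphere there are a positive definite symmetric matrix with non-positive off-diagonal entries, smooth positive weights, and a non-empty open set of masses for which the system has no solution. The proof relates the low sublevels of the $SU(3)$ Toda functional to the cohomology of the Heisenberg group in characteristic two. This yields a Toda functional whose low sublevels are acyclic. We cancel all critical points by a finite-dimensional perturbation, and then realize the perturbation by adding components to the system.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected surface of area one, $A=(a_{ij})$ an invertible symmetric $n\times n$ matrix, $h_1,\dots,h_n$ smooth positive functions, and $\rho\in(0,\infty)^n$. The subject of this article is the solvability of
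\begin{equation}\label{main}
\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_M h_je^{u_j}dV_g}-1\right)=0,\quad i=1,\dots,n.
\end{equation}
Such systems model interacting species in chemotaxis and arise as limits of self-dual Chern--Simons equations. When $A$ is a Cartan matrix they are called Toda systems. Let $\cH$ be the space of $n$-tuples of $H^1$ functions with mean zero, and let $(a^{ij})=A^{-1}$. The solutions in $\cH$ are the critical points of
\begin{equation}\label{J}
J_\rho(u)=\frac12\sum_{i,j}a^{ij}\int_M\nabla u_i\cdot\nabla u_j-\sum_i\rho_i\log\int_M h_ie^{u_i}.
\end{equation}

For $n=1$ and $a_{11}=1$ the existence theory away from critical masses is complete. Solutions are compact if $\rho\notin8\pi\N$ \cite{BM,LS}, and Chen--Lin \cite{CL} computed the Leray--Schauder degree. On the sphere the degree vanishes for $\rho>16\pi$. Nevertheless Djadli \cite{Dj} proved that a solution exists on \emph{every} closed surface, for every $h>0$ and every $\rho\notin 8\pi\N$. The reason is that the low sublevels of $J_\rho$ are never acyclic \cite{Mal}.

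Much of the work on systems is directed at the same conclusion. For non-negative matrices with strong interaction, Lin--Zhang \cite{LZ1,LZ2} found critical hypersurfaces $\Gamma_N$ which replace the numbers $8\pi N$, and computed the degree between them. The behavior of solutions near $\Gamma_N$ was then studied by Lin--Zhang \cite{LZ3}, Huang--Zhang \cite{HZ} and Ahmedou--Fey--Hu--Zhang \cite{AFHZ}. For the $SU(3)$ Toda system, whose matrix is
$$A_2=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},$$
solutions are compact if $\rho_1,\rho_2\notin4\pi\N$ \cite{JLW,BMan,LWYZ}. After the work of Malchiodi--Ruiz \cite{MR}, Battaglia--Jevnikar--Malchiodi--Ruiz \cite{BJMR} proved existence for all such $\rho$ on every surface other than $S^2$ and $\R P^2$. Jevnikar--Kallel--Malchiodi \cite{JKM} included the sphere when one of the masses is less than $8\pi$. Recently Lee--Li--Wei--Yang--Zhang \cite{LLWYZ} computed the degree for all non-critical $\rho$. On the sphere it vanishes in all but finitely many chambers.

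The non-existence results on closed surfaces that we know require either a critical mass \cite{KW} or singular sources \cite{BMal}. This leaves a basic question.

\medskip
{\it Is \eqref{main} solvable on every closed surface and for all smooth positive weights, once $\rho$ avoids a critical set with empty interior?}
\medskip

Our main result is that the answer is no, even for positive definite matrices with the sign pattern of a Cartan matrix.

\begin{thm}\label{nonex}
Let $g$ be a metric of area one on $S^2$. There exist an integer $n$, an irreducible positive definite symmetric matrix $A$ with $a_{ij}\le0$ for $i\ne j$, smooth positive functions $h_1,\dots,h_n$, and a non-empty open set $\mathcal U\subset(0,\infty)^n$, such that \eqref{main} has no solution for any $\rho\in\mathcal U$. The same is true, with the same $\mathcal U$, for all smooth weights sufficiently close to $h_1,\dots,h_n$ in $C^2$.
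\end{thm}

Since $\mathcal U$ is open, this failure cannot be attributed to any family of critical hypersurfaces. In particular Djadli's theorem does not extend to positive definite systems.

The second result is the source of the first. It shows that the topological mechanism behind Djadli's theorem already breaks down for a Toda system of rank three.

\begin{thm}\label{acyc}
Let $M$ be the round sphere, let the weights be smooth and positive, and let $L$ be large.
\begin{itemize}
\item[(1)] If $A=A_2$ and $\rho\in(24\pi,28\pi)\times(16\pi,20\pi)$, then $\{J_\rho<-L\}$ has the mod $2$ homology of a point.
\item[(2)] If $A=\operatorname{diag}(A_2,2)$ and $\rho\in(24\pi,28\pi)\times(16\pi,20\pi)\times(8\pi,12\pi)$, then $\{J_\rho<-L\}$ has the integral homology of a point.
\end{itemize}
\end{thm}

The construction gives no explicit bound for $n$. The matrix in Theorem \ref{nonex} is neither a Cartan matrix nor a matrix of the Lin--Zhang class, and we make no claim of non-existence for those systems.

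There are three difficulties. The first is to compute the homology of low sublevels when many bubbles of two repelling components interact. We show that this homology is local on the surface, in the precise sense of factorization homology \cite{AF1,AF2,Lur}. The local data can be identified from very little analysis: they form the coordinate ring of the Heisenberg group. Theorem \ref{acyc} then reduces to a computation in a $16$-dimensional vector space. Factorization algebras attached to unipotent groups are familiar in representation theory \cite{BG}, and they suggested this approach.

The second difficulty is that acyclic sublevels do not by themselves exclude critical points. We use the $s$-cobordism theorem to find a perturbation, depending on finitely many Fourier coefficients, that removes them all. The general scheme, in which an obstruction vanishes at each prime for a different reason and is then removed geometrically, is modeled on the counterexamples to the topological Tverberg conjecture that grew out of \cite{MW}.

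The third difficulty is that the perturbed equation is not a Liouville system. We reproduce the perturbation by additional components. A component whose self-interaction is close to $8\pi$ responds strongly to a weak coupling, and the sign of its response changes at $8\pi$. This provides terms of both signs while the matrix stays positive definite.

Section two collects known results and a deformation lemma. Theorem \ref{acyc} is proved in section three. The critical points are cancelled in section four, and Theorem \ref{nonex} is proved in section five.

\section{Deformation of sublevels}

We identify $S^2$ with the unit sphere of $\R^3$ and give it the round metric of area one. Let $G$ be the inverse of $-\Delta$ on functions of mean zero, with $G1=0$, and put $G(f,f')=\int fGf'$. The kernel of $G$ is $-\frac1{2\pi}\log|x-y|$ plus a constant. On spherical harmonics of degree $l$, $G$ equals $1/(4\pi l(l+1))$.

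It suffices to treat this metric. Indeed, by uniformization any other metric is $e^\varphi$ times the round one, and \eqref{main} becomes the round system with weights $h_i\exp(\varphi-(A\rho)_iGe^\varphi)$. These depend continuously on $\rho$ and $h$.

We write $f\propto f'$ if $f$ is the probability density proportional to $f'$. Then \eqref{main} is equivalent to
\begin{equation}\label{dens}
f_i\propto h_i\exp\Big(\sum_ja_{ij}\rho_jGf_j\Big).
\end{equation}
We often use the Brezis--Merle estimate \cite{BM}. If $\mu\ge0$ has bounded mass, $\mu(B_{2r}(x))\le\eta$ and $t\eta<2$, then
\begin{equation}\label{bm}
\int_{B_r(x)}\exp\Big(t\int\log^+\frac1{d(z,y)}\,d\mu(y)\Big)dz\le C(r,t,\eta).
\end{equation}

Throughout, $\N$ contains $0$. A \emph{chamber} is a component of $\{\rho\in(0,\infty)^n:\rho_i\notin4\pi\N\ \forall i\}$. The next two theorems are known.

\begin{thm}[\cite{BM,LS,JLW,BMan,LWYZ}]\label{comp}
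Let $A$ be block diagonal with blocks $(2)$ and $A_2$, and let $\rho^k$ converge to a point $\rho$ of a chamber. Suppose that either the smooth weights $h_i^k$ converge in $C^1$ to positive functions, or all weights equal $|x-p|^{2\alpha}$ with $\alpha\in\N$ and $4\pi\alpha>\max_i\rho_i$. Then the solutions $u^k\in\cH$ of \eqref{main} are bounded in $W^{2,q}$ for every $q<\infty$.
\end{thm}

For $A_2$, the classification of local masses under a $C^1$ bound on the weights is Theorem 1.3 and Corollary 1.5 of \cite{LWYZ}. It forces one component to concentrate completely; see \cite{BMan} or \cite[Lemma 2.1]{LLWYZ}. In the second case the Pohozaev identity excludes blowup at $p$ \cite{BMan}.

\begin{thm}\label{scalar}
{\rm(1) (\cite{Lin,GM})} If $\beta\in(0,16\pi)\setminus\{8\pi\}$, the only solution of $f\propto e^{\beta Gf}$ is $f=1$.

{\rm(2) (\cite{Mal,KK})} If $A=(2)$ and $\rho\in(8\pi,12\pi)$, the low sublevels of $J_\rho$ have the homology of the second barycenter space of $S^2$, which is homotopy equivalent to $\Sigma^3\R P^2$. In particular they are acyclic over every field of characteristic different from $2$.
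\end{thm}

Fix a coefficient field. For a space $X$ with a continuous function $F$, let $C_*$ denote singular chains and put
$$\hC(X,F)=\varprojlim_{L\to\infty}C_*(X)/C_*(\{F<-L\}).$$
We write $\hH(X,F)$ for its homology. An element of $\hC$ is a formal sum of simplices along which $\max F\to-\infty$. The complex does not change if $F$ is multiplied by a positive constant or altered by a bounded function. It has Mayer--Vietoris sequences for finite open covers, since each term of the inverse system does and the transition maps are onto.

A map $\varphi:(X,F)\to(X',F')$ is \emph{controlled} if $F'\circ\varphi\le F+C$, and likewise for homotopies. The group $\hH$ is invariant under controlled homotopy. We call $(X,F)$ \emph{tame} if, up to controlled homotopy equivalence, $F$ is bounded above and $H_*(X,\{F<-L\})$ is independent of large $L$.

For finitely many tame pairs the cross product is an isomorphism
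\begin{equation}\label{kun}
\bigotimes_a\hH(X_a,F_a)\cong\hH\Big(\prod_aX_a,\sum_aF_a\Big).
\end{equation}
Indeed, if all $F_a$ are bounded above, the sets $\{\sum F_a<-L\}$ and $\bigcup_a\{F_a<-L\}$ are interleaved as $L\to\infty$, and the relative K\"unneth formula applies.

From now on $A$ is positive definite, $\|u\|^2=\sum a^{ij}\int\nabla u_i\cdot\nabla u_j$, and $B_R$ also denotes the ball of radius $R$ in $\cH$. The following is a variant of the deformation lemma of Lucia \cite{Luc}.

\begin{lem}\label{flow}
Let $\mathcal J$ be a compact convex subset of a finite-dimensional space of smooth functionals on $\cH$ that are bounded on bounded sets. Suppose that for every $R>R_0$,
$$\inf\{\|\nabla J(u)\|:\ J\in\mathcal J,\ R_0\le\|u\|\le R\}>0.$$
Then there is a flow on $\cH$ along which every $J\in\mathcal J$ decreases at a positive rate outside $B_{R_0}$. If $J\in\mathcal J$, and $J+\frac\tau2\|u\|^2$ is a positive multiple of a member of $\mathcal J$ for some $\tau>0$, then every orbit either enters $B_{R_0}$ or has $J\to-\infty$.
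\end{lem}

\pf{Lemma \ref{flow}}
Let $\zeta(u)$ be the point of least norm in the convex set $\{\nabla J(u):J\in\mathcal J\}$. Then $dJ(-\zeta/\|\zeta\|)\le-\|\zeta\|$ for all $J\in\mathcal J$. A partition of unity gives a bounded locally Lipschitz field $V$ with $dJ(V)\le-c(R)<0$ for $R_0\le\|u\|\le R$.

Consider an orbit that stays outside $B_{R_0}$ and on which $J$ is bounded below. Since $J+\frac\tau2\|u\|^2$ decreases, the orbit is bounded. Then $J$ decreases at a uniform rate, a contradiction.
\done

\begin{lem}\label{chamber}
Let $A$ and the fixed weights be as in Theorem \ref{comp}, normalized by $\int\log h_i=0$. Let $\rho\le\rho'$ lie in the same chamber. Then $(\cH,J_\rho)$ is tame, $\hH(\cH,J_\rho)=H_*(\cH,\{J_\rho<-L\})$ for all large $L$, and the identity induces an isomorphism $\hH(\cH,J_\rho)\to\hH(\cH,J_{\rho'})$.
\end{lem}

\pf{Lemma \ref{chamber}}
By Jensen's inequality $J_{\rho'}\le J_\rho$. Let $\mathcal J$ consist of the $J_r$ with $r$ in a closed box in the chamber that contains $\rho$ and $\rho'$ in its interior. The gradients are compact perturbations of the identity, so Theorem \ref{comp} gives the hypothesis of Lemma \ref{flow}. Also $J_\rho+\frac\tau2\|u\|^2=(1+\tau)J_{\rho/(1+\tau)}$.

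Take $L>\sup_{B_{R_0}}(|J_\rho|+|J_{\rho'}|)$. The flow retracts $\cH$ onto $\{J_\rho\le L\}$ without increasing $J_\rho$. For $L'\ge L$ it preserves $\{J_{\rho'}<-L\}$ and $\{J_\rho<-L'\}$, and it pushes every compact subset of the first set into the second. So the inclusion between them is a weak homotopy equivalence. This includes the case $\rho'=\rho$.
\done

\section{Homology of the Toda functional}

In this section $A=A_2$, the coefficient field is $\Bbbk=\mathbb F_2$, and masses are measured by $m=\rho/4\pi$. We only need $m_i<7$.

For a compact subset $K$ of a Riemannian surface, let $\cP(K,m)$ be the set of pairs $f=(f_1,f_2)$ of non-negative $L^2$ densities supported in $K$ with $\int f_i\le m_i$. It carries the $L^2$ topology and the free energy
$$F(f)=\sum_i\int f_i\log f_i-2I(f_1,f_1)-2I(f_2,f_2)+2I(f_1,f_2),$$
where $I(f,f')=\iint\log^+\frac1{d(x,y)}f(x)f'(y)$. We regard densities as measures. A change of metric, a smooth embedding, or a bounded change of the kernel alters $F$ by a bounded amount. So we may use the kernel $-\log|x-y|$ on the sphere or on a planar disk.

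\begin{lem}\label{light}
Fix $r>0$.
\begin{itemize}
\item[(1)] If $0\le f_i'\le f_i$, and $\int_{B_r(x)}f_i\le\frac14$ whenever $f_i'(x)>0$, then $F(f-f')\le F(f)+C$.
\item[(2)] If $\int_{B_r(x)}f_i\le\eta<1$ for all $x$ and $i$, then $F(f)\ge-C$.
\item[(3)] If $0\le f_i'\le C'$, then $F(f+f')\le F(f)+C$.
\end{itemize}
\end{lem}

\pf{Lemma \ref{light}}
The function $t\log t$ is superadditive and $I\ge0$, so
$$F(f)-F(f-f')\ge\sum_i\Big(\int f_i'\log f_i'-4I(f_i,f_i')\Big).$$
Apply $tU\le t\log t+e^U$ on $\{f_i'>0\}$, with $U$ equal to four times the potential of $f_i$. By \eqref{bm} the integral of $e^U$ over this set is bounded, and (1) follows. The same argument with twice the potential gives (2). In (3) the potentials of $f'$ are bounded, and $(t+s)\log(t+s)\le t\log t+C(t+1)$ for $0\le s\le C'$.
\done

By (3), adding a uniform density is a controlled deformation of $\cP(K,m)$ onto the subset $\cP^=(K,m)$ where $\int f_i=m_i$, when $K$ is a disk or the sphere.

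Next we compare $F$ with $J$, by the usual duality (see for instance \cite{SW}). Let $h$ be a constant or a multiple of $|x-p|^{2\alpha}$, with $\int\log h=0$, and put $F_h=F-\sum_i\int f_i\log h$. On $\cH\times\cP(S^2,m)$ the function
$$\frac1{8\pi}\|u\|^2-\sum_i\int u_if_i+\sum_i\int f_i\log\frac{f_i}h$$
is convex in each variable. Its minimum in $u$ is $F_h(f)+O(1)$. Its infimum in $f$ is $\frac1{4\pi}J_{4\pi m}(u)+O(1)$, and is attained up to a bounded error at $f_i=m_ihe^{u_i}/\int he^{u_i}$. Straight-line homotopies show that both projections are controlled homotopy equivalences. Hence
\begin{equation}\label{dual}
(\cP(S^2,m),F_h)\simeq(\cH,\tfrac1{4\pi}J_{4\pi m}),
\end{equation}
compatibly with increasing $m$.

\begin{lem}\label{disk}
Let $K$ be a smooth closed disk, and let $m_i\ge0$ with $m_i\notin\{1,2,\dots\}$. Then $(\cP(K,m),F)$ is tame. Enlarging the disk, or increasing $m$ without changing its integer part $\lfloor m\rfloor$, induces an isomorphism on $\hH$. The group $\hH$ is $\Bbbk$, in degree zero, if $\lfloor m\rfloor=(0,0)$, and it vanishes unless $\lfloor m\rfloor=(0,0)$ or $(1,1)$.
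\end{lem}

\pf{Lemma \ref{disk}}
An inclusion of disks is isotopic to a diffeomorphism, so we may take the unit disk of $\R^2$. By Lemma \ref{light}(1), a component of mass at most $\frac14$ can be removed, so we may assume $m_i>0$.

Take $h=c|x-p|^{2\alpha}$ and project stereographically from $p$. Then
$$F_h(f)=F_{\R^2}(f)+\sum_i\gamma_i\int f_i\log(1+|y|)+O(1).$$
Here $F_{\R^2}$ is the planar free energy with kernel $-\log|y-y'|$, and the $\gamma_i$ depend only on the masses, with $|\gamma_i-2\alpha|$ bounded independently of $\alpha$. The maps $\varphi_t(y)=y/(1+t|y|)$, $0\le t\le1$, have Jacobian $(1+t|y|)^{-3}$ and satisfy
$$\frac{|y-y'|}{(1+t|y|)(1+t|y'|)}\le|\varphi_t(y)-\varphi_t(y')|\le|y-y'|,\qquad
1+|\varphi_t(y)|\le\frac{2(1+|y|)}{1+t|y|}.$$
Thus push-forward by $\varphi_t$ raises $F_{\R^2}$ by at most $C_0\sum_i\int f_i\log(1+t|y|)$, with $C_0$ independent of $\alpha$. It lowers the second term by at least $\sum_i\gamma_i\int f_i\log(1+t|y|)-O(1)$. It is continuous in $L^2(S^2)$, because the spherical Jacobians are bounded below. For large $\alpha$ we obtain a controlled deformation of $(\cP(S^2,m),F_h)$ into $(\cP(K,m),F)$ that preserves the latter. Now \eqref{dual} and Lemma \ref{chamber} give tameness and the isomorphisms.

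If $m_1,m_2<1$, then $F$ is bounded below on a convex set, and $\hH=\Bbbk$. In general, contraction by a factor $t\le1$ changes $F_{\R^2}$ on $\cP^=(K,m)$ by $2q(m)\log t$, where
$$q(m)=m_1^2+m_2^2-m_1m_2-m_1-m_2.$$
If $q(m)>0$, this homotopy pushes every compact set into arbitrarily low sublevels, so $\hH=0$. The points of $\N^2$ with $q\le0$ are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(1,2)$ and $(2,2)$. Hence, if $\lambda_1\ge\lambda_2$ and $\lambda\ne(0,0),(1,1)$, then $q(\lambda_1+1,\lambda_2)>0$, and the square $\lfloor m\rfloor=\lambda$ contains points with $q>0$. The case $\lambda_1<\lambda_2$ is symmetric.
\done

We will deduce the remaining group from a computation on the sphere. The range of masses is the one studied in \cite{MR}.

\begin{lem}\label{first}
If $m\in(1,2)^2$, then $\hH(\cP(S^2,m),F)$ is $\Bbbk$, in degree three.
\end{lem}

\pf{Lemma \ref{first}}
By \eqref{dual} and Lemma \ref{chamber}, we may take $m_1=m_2=1+\delta$ with $\delta$ small and work on $\cP^=$. For a M\"obius map $\phi$, the identity $|\phi(x)-\phi(y)|^2=|\phi'(x)||\phi'(y)||x-y|^2$ gives
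$$F(\phi_*f)=F(f)-(1-\delta)\int(f_1+f_2)\log|\phi'|.$$
As a function of $\phi^{-1}(0)$ in the hyperbolic ball, $-\int(f_1+f_2)\log|\phi'|$ is strictly convex. Its minimum is the conformal barycenter of $f_1+f_2$ \cite{DE}. Moving along the geodesic to this point retracts $\cP^=$, without increasing $F$, onto
$$\cP^0=\Big\{f\in\cP^=:\int x(f_1+f_2)=0\Big\}.$$

Let $f\in\cP^0$ with $F(f)$ very negative. By Lemma \ref{light}(2), one component has mass at least $1-\delta$ in a ball of radius $\delta$. The condition defining $\cP^0$ then forces the other component to lie near the antipode. So $\xi(f)=\int xf_1/|\int xf_1|\in S^2$ is well defined, and
$$\int(1-x\cdot\xi)f_1+\int(1+x\cdot\xi)f_2=O(\delta).$$
Gradually remove the part of $f_1$ outside the cap $\{x\cdot\xi\ge\frac12\}$, and put the same mass uniformly into that cap. Do the same for $f_2$ and the opposite cap. By Lemma \ref{light} this deformation is controlled.

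Now contract the two caps toward their centers by a factor $t$. This changes $F$ by $4\delta(1+\delta)\log t+O(1)$. Let $f^{\xi,t}\in\cP^0$ be the contraction of the pair of uniform densities on the caps. On a compact family, and for small $t$, the segment from the contracted $f$ to $f^{\xi(f),t}$ stays in an arbitrarily low sublevel.

Thus for each $L$ there is $L'$ such that, on compact sets, the inclusion of $\cP^0\cap\{F<-L'\}$ into $\cP^=\cap\{F<-L\}$ is homotopic to $f\mapsto f^{\xi(f),t}$. Since $\xi(f^{\xi,t})=\xi$, the inverse system $H_*(\{F<-L\})$ is isomorphic to the constant system $H_*(S^2)$. As $\cP^=$ is convex, the lemma follows.
\done

We now assemble these complexes into an algebra. Let $\mathsf S=\Bbbk[\sigma_1,\sigma_2]$, where $\sigma_1$ and $\sigma_2$ have degree $0$ and \emph{weights} $(1,0)$ and $(0,1)$. We work in the derived $\infty$-category of $\mathsf S$-modules graded by weights $\lambda\in\N^2$, and we discard all weights other than $\lambda\le(6,4)$. This is harmless, since weights add under tensor products. All tensor products below are derived.

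For an oriented surface $U$ put
$$\cR(U)_\lambda=\varinjlim\ \hC(\cP(K,t\lambda),F),\qquad K\subset U\text{ compact},\quad 1<t<\tfrac87 .$$
The $\sigma_i$ act by inclusion, and $\cR(\emptyset)=\mathsf S$. Note that $\lfloor t\lambda\rfloor=\lambda$.

For densities on disjoint compact sets, $F$ is additive up to a bounded error. So addition of densities and the Eilenberg--Zilber map give associative and symmetric maps $\cR(U)\otimes_{\mathsf S}\cR(U')\to\cR(U\sqcup U')$. A smooth family of embeddings parametrized by a simplex acts by a controlled map. Hence $\cR$ is a lax symmetric monoidal functor on the $\infty$-category of oriented surfaces and embeddings.

Let $\mathrm{Disk}(M)$ be the poset of finite disjoint unions of open disks in $M$.

\begin{lem}\label{local}
{\rm(1)} For open disks $D_1,\dots,D_r$, the map $\bigotimes_{\mathsf S}\cR(D_a)\to\cR(\bigsqcup D_a)$ is an equivalence.

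{\rm(2)} The map $\hocolim_{V\in\mathrm{Disk}(S^2)}\cR(V)\to\cR(S^2)$ is an equivalence.
\end{lem}

\pf{Lemma \ref{local}}
(1) Take closed disks $K_a\subset D_a$. A pair of densities on $\bigsqcup K_a$ has a mass vector $(m^1,\dots,m^r)\in[0,\infty)^{2r}$. Let $\Delta$ be a bounded union of boxes $\prod[0,s_{a,i})$ with $s_{a,i}<7$. Let $\cC(\Delta)$ be the direct limit, over compact $\Delta'\subset\Delta$, of the complexes $\hC$ of the densities with mass vector in $\Delta'$. We claim that
$$\hocolim_{(\lambda^a)\in\Delta\cap\N^{2r}}\ \bigotimes_a\cR(D_a)_{\lambda^a}\simeq\cC(\Delta).$$
The comparison map is given by the boxes $\prod[0,t\lambda^a_i]$ with $t$ close to $1$. If $\Delta$ is one box, it has a largest lattice point, and the claim is \eqref{kun} together with Lemma \ref{disk}. Both sides satisfy Mayer--Vietoris and commute with increasing unions, and boxes are closed under intersection. This proves the claim.

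Now take $\Delta=\{\sum_am^a<\frac87\lambda\}$, omitting the $i$th component if $\lambda_i=0$. Its lattice points are those with $\sum_a\lambda^a\le\lambda$. So the left side is the weight $\lambda$ part of the tensor product over $\mathsf S$.

(2) Fix $t$ and $\lambda$. Let $\mathcal M$ be the weakly compact space of pairs of measures on $S^2$ with masses at most $t\lambda$. For open $O\subset\mathcal M$ put
$$\cC(O)=\varinjlim_{O'\Subset O}\hC(\cP(S^2,t\lambda)\cap O',F).$$
This functor satisfies Mayer--Vietoris, commutes with directed unions, and takes values in non-negatively graded complexes. Its linear dual is therefore $O\mapsto R\Gamma(O,\mathcal F)=R\mathrm{Hom}(\Bbbk_O,\mathcal F)$ for a bounded below complex of sheaves $\mathcal F$.

For $V\in\mathrm{Disk}(S^2)$, let $O_V$ be the open set of those $\mu$ such that all atoms of $\mu_1+\mu_2$ of mass at least $\frac14$ lie in $V$. For fixed $\mu$, the sets $V$ with $\mu\in O_V$ form a cofiltered, hence contractible, poset. So $\hocolim_V\Bbbk_{O_V}\to\Bbbk_{\mathcal M}$ is an equivalence on stalks, and $\hocolim_V\cC(O_V)\simeq\cC(\mathcal M)$.

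It remains to identify $\cC(O_V)$. Let $Y\subset O_V$ be compact. We may assume that $Y$ contains, with each pair of measures, all smaller ones. By compactness there are $r>0$ and a compact $K\subset V$ such that $(\mu_1+\mu_2)(B_r(x))\le\frac14$ for $\mu\in Y$ and $x\notin K$. By Lemma \ref{light}(1), scaling the part of $f$ outside $K$ down to zero is a controlled homotopy within $Y$. It fixes the densities supported in $K$. Hence $\cC(O_V)\simeq\varinjlim_{K\subset V}\hC(\cP(K,t\lambda),F)$. Passing to the limit in $t$ proves (2).
\done

By part (1), the restriction of $\cR$ to disks is an oriented $2$-disk algebra. We denote it, and its value on one disk, again by $\cR$. We use the following standard facts about such algebras \cite{AF1,AF2,AF3,Lur}.
\begin{itemize}
\item[(F1)] The factorization homology $\int_M\cR$ is the homotopy colimit of $\cR$ over $\mathrm{Disk}(M)$. So Lemma \ref{local}(2) says that $\cR(S^2)\simeq\int_{S^2}\cR$.
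\item[(F2)] (Excision.) $\int_{S^2}\cR\simeq\cR\otimes_{\mathcal B}\cR$, where $\mathcal B=\int_{S^1\times\R}\cR$.
\item[(F3)] If $\cA$ is an augmented $2$-disk algebra over $\Bbbk$, its bar construction $B\cA=\Bbbk\otimes_\cA\Bbbk$ is an algebra, $H_*(B\cA)$ is a bialgebra, and $\cA\otimes_{\int_{S^1\times\R}\cA}\Bbbk\simeq B(B\cA)$.
\end{itemize}

By Lemma \ref{disk}, $H_*(\cR)=\Bbbk\oplus Z$, where $\Bbbk$ has weight zero and $Z$ is a graded vector space of weight $(1,1)$. Put $\cA=\cR\otimes_{\mathsf S}\Bbbk$ and $T=B(B\cA)$. Base change and (F3) give $\cR\otimes_{\mathcal B}\Bbbk\simeq T$.

The positive weights form a $\mathcal B$-submodule of $\cR$ with quotient $\Bbbk$. Its homology lies in a single weight, so $\mathcal B$ acts on it through its weight zero part $\Bbbk$. Applying this to the second factor in (F2), we obtain exact triangles
\begin{equation}\label{tri}
Z\otimes T_{\lambda-(1,1)}\longrightarrow\cR(S^2)_\lambda\longrightarrow T_\lambda .
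\end{equation}

Let $\mathbb U$ be the Heisenberg group scheme over $\Bbbk$. Its coordinate ring is $\Bbbk[a,b,c]$, with $a$ and $b$ primitive and $c\mapsto c\otimes1+1\otimes c+a\otimes b$. We give $a,b,c$ the weights $(1,0),(0,1),(1,1)$, and write $|\lambda|=\lambda_1+\lambda_2$.

\begin{prop}\label{heis}
$Z$ is $\Bbbk$, in degree three, and $H_{2|\lambda|+s}(T_\lambda)$ is dual to $H^s(\mathbb U,\Bbbk)_\lambda$.
\end{prop}

\pf{Proposition \ref{heis}}
\emph{Step 1. The space $Z$.} Consider the map of $2$-disk algebras $\cR\to\Bbbk$ that kills the positive weights. Let $\mathcal E$ be the weight $(1,1)$ part of the fiber of $\int_{S^2}\cR\to\int_{S^2}\Bbbk$, both computed over $\mathsf S$.

On a union of disks the corresponding fiber is a direct sum of copies of $Z$, one for each disk. So $\mathcal E$ is the homology of $S^2$ with coefficients in $Z$, twisted by the frame bundle. The only possible differential in its spectral sequence is the action of the clutching loop of $TS^2$. This loop is twice a generator of $\pi_1(SO(2))$, so it vanishes in $H_1(SO(2);\Bbbk)$. Thus $H_*(\mathcal E)=Z\oplus Z[2]$, where $[2]$ raises degrees by two.

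Next, $\Bbbk\otimes_{\mathsf S}\Bbbk$ is the tensor product of two exterior algebras, on generators of degree one and of weights $(1,0)$ and $(0,1)$. By (F2) and (F3), $\int_{S^2}\Bbbk$ is its double bar construction. In weight $(1,1)$ this has homology $\Bbbk$ in degree $3+3=6$. By Lemma \ref{first}, $\cR(S^2)_{(1,1)}$ has homology $\Bbbk$ in degree three. The long exact sequence gives $Z\oplus Z[2]=\Bbbk[3]\oplus\Bbbk[5]$, so $Z=\Bbbk[3]$.

\emph{Step 2. The bialgebra.} Compute $\cA$ by the Koszul resolution of $\Bbbk$ over $\mathsf S$. The resulting multiplicative spectral sequence starts from $H_*(\cR)\otimes\Lambda(e_1,e_2)$ and degenerates for degree reasons. Each pair of weight and degree occurs at most once. So $H_*(\cA)$ is the exterior algebra on $e_1,e_2,z$, of degrees $1,1,3$ and weights $(1,0),(0,1),(1,1)$.

Let $\mathcal O=H^*(B\cA)=\mathrm{Ext}_\cA(\Bbbk,\Bbbk)$. There is a multiplicative spectral sequence
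$$\mathrm{Ext}_{H_*(\cA)}(\Bbbk,\Bbbk)=\Bbbk[a,b,c]\ \Longrightarrow\ \mathcal O .$$
Its weight $\lambda$ part lies in total degree $2|\lambda|$, so it degenerates. Hence $\mathcal O$ has a decreasing filtration whose associated graded algebra is $\Bbbk[a,b,c]$, graded by polynomial degree. Commutators of generators have filtration at least three. Looking at weights, we find that $[a,b]=0$, that $[a,c]$ is a multiple of $a^2b$, and that $[b,c]$ is a multiple of $ab^2$.

By their weights, $a$ and $b$ are primitive. After adding a multiple of $ab$ to $c$, the coproduct of $c$ is $c\otimes1+1\otimes c+\kappa\,a\otimes b$ with $\kappa\in\Bbbk$. Then $[a,c]$ and $[b,c]$ are primitive, while $a^2b$ and $ab^2$ are not. So both commutators vanish and $\mathcal O=\Bbbk[a,b,c]$.

\emph{Step 3. The constant $\kappa$.} Since $H_*(B\cA)_\lambda$ lies in degree $2|\lambda|$, the bar spectral sequence of $T$ has a single row in each weight. So $H_{2|\lambda|+s}(T_\lambda)$ is dual to the $s$th cohomology of the cobar complex of $\mathcal O$ in weight $\lambda$.

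If $\kappa=0$, then $T_{(1,1)}$ has homology in degrees $5$ and $6$. On the other hand $T_{(0,0)}=\Bbbk$, so \eqref{tri}, Step 1 and Lemma \ref{first} allow only the degrees $3$ and $4$. Hence $\kappa=1$, and $\mathcal O$ is the coordinate ring of $\mathbb U$.
\done

\begin{lem}\label{hole}
$H^*(\mathbb U,\Bbbk)$ vanishes in the weights $(5,3)$ and $(6,4)$.
\end{lem}

\pf{Lemma \ref{hole}}
We use the spectral sequence of the central extension $\mathbb G_a\to\mathbb U\to\mathbb G_a^2$; compare \cite{Fr}. The cohomology of $\mathbb G_a$ over $\mathbb F_2$ is polynomial on the degree one classes of the $2^i$th powers of the coordinate \cite[I.4]{Jan}. So $E_2=\Bbbk[a_i,b_i,c_i:i\ge0]$, where $a_i=[a^{2^i}]$ and so on, and $d_2c_i=a_ib_i$. These elements form a regular sequence, so
$$E_3=\bar R\otimes\Bbbk[c_0^2,c_1^2,\dots],\qquad\bar R=\Bbbk[a_i,b_i]/(a_ib_i).$$
A monomial of weight $(5,3)$ in this ring is divisible by $a_0b_0$. This settles the first case.

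In weight $(6,4)$, the part of $E_3$ outside the bottom row $\bar R$ has dimension eight. A basis consists of
$$c_0^2\cdot\{a_1^2b_0^2,\ a_2b_0^2,\ a_0^4b_1,\ a_2b_1\},\qquad\{c_0^4,\ c_1^2\}\cdot\{a_0^2,\ a_1\}.$$
The bottom row also has dimension eight, with the basis displayed on the left sides below.

The Steenrod squares on the cohomology of a commutative Hopf algebra \cite[A1.5]{Rav} are natural and obey the Cartan formula. They satisfy $Sq^0a_i=a_{i+1}$ and $Sq^1a_i=a_i^2$, and likewise for $b_i$. Since $a_ib_i=0$ in $H^*(\mathbb U,\Bbbk)$, the following classes vanish there too:
$$r_i=Sq^1(a_ib_i)=a_i^2b_{i+1}+a_{i+1}b_i^2,\qquad s=Sq^2r_0=a_0^4b_2+a_2b_0^4.$$
In $\bar R$ we have
\begin{align*}
a_1^3b_0^4&=a_1^2b_0^2r_0, & a_1a_2b_0^4&=a_2b_0^2r_0,\\
a_0^6b_1^2&=a_0^4b_1r_0, & a_0^2a_2b_1^2&=a_2b_1r_0,\\
a_1^3b_2&=a_1r_1, & a_0^2a_1^2b_2&=a_0^2r_1+a_2b_1r_0,\\
a_0^6b_2&=a_0^2s, & a_0^4a_1b_2&=a_1s+a_2b_0^2r_0 .
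\end{align*}
So the whole bottom row maps to zero in $H^*(\mathbb U,\Bbbk)$ and must be hit by differentials. The differentials from $E_3$ on therefore have total rank at least eight. Since $E_3$ has dimension sixteen in this weight, $E_\infty=0$.
\done

\pf{Theorem \ref{acyc}}
By \eqref{tri}, Proposition \ref{heis} and Lemma \ref{hole}, $\cR(S^2)_{(6,4)}$ is acyclic. The weights $h_i$ change $J_\rho$ only by a bounded amount. So \eqref{dual} and Lemma \ref{chamber} give $H_*(\cH,\{J_\rho<-L\};\mathbb F_2)=0$, which is (1).

In (2) the functional is the sum of the functional in (1) and the functional in Theorem \ref{scalar}(2). The first has $\hH=0$ over $\mathbb F_2$. The second has $\hH=0$ over $\mathbb Q$ and over $\mathbb F_p$ for odd $p$. By \eqref{kun} and Lemma \ref{chamber}, the low sublevels of the sum are acyclic over every prime field, hence over $\mathbb Z$.
\done

\section{Cancellation of critical points}

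In this section we take $n=4$, $h_i=1$, and
$$A^0=\operatorname{diag}(A_2,2,2),\qquad\rho^0=(26\pi,18\pi,10\pi,6\pi).$$
Write the functional as $J(u)=\frac12\|u\|^2-\Phi(u)$. Then $\nabla\Phi(u)=U(f)$, where
$$f_i\propto e^{u_i},\qquad U(f)_i=\sum_ja^0_{ij}\rho^0_jGf_j .$$
By Theorem \ref{acyc} and \eqref{kun}, $\hH(\cH,J)=0$ over every prime field.

The fourth component serves only to raise Morse indices. By Theorem \ref{scalar}(1), $u_4=0$ at every critical point. There the Hessian in $u_4$ is negative on the spherical harmonics of degree one. So every critical point of $J$ has index at least three.

Let $E_N\subset\cH$ consist of the $u$ whose components are sums of spherical harmonics of degree at most $N$, and let $P_N$ be the orthogonal projection onto $E_N$.

\begin{prop}\label{cancel}
There exist $N$ and $\psi\in C_c^\infty(E_N)$ such that $J+\psi\circ P_N$ has no critical point in $\cH$.
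\end{prop}

\pf{Proposition \ref{cancel}}
\emph{Step 1. Constants.} Choose $\tau>0$ so that $\rho^0/(1+\tau)$ lies in the chamber of $\rho^0$. For any function $j$ on a subspace of $\cH$, write $j^+=j+\frac\tau2\|\cdot\|^2$. By Theorem \ref{comp}, the segment between $J$ and $J^+$ satisfies the hypothesis of Lemma \ref{flow} for some $R_0$. Choose successively
\begin{align*}
L_1&>2+\sup_{B_{R_0}}(|J|+|J^+|), & R_1^2&=4L_1/\tau,\\
L_2&>2+\sup_{B_{R_1}}(|J|+|J^+|), & R_2^2&=(4L_2+2)/\tau,
\end{align*}
and then $R>2$ with $(R-2)^2>R_2^2+10L_2$.

\emph{Step 2. Finite-dimensional approximation.} Let $E=E_{N_0}$ and write $u=x+w$ with $x\in E$ and $w\perp E$. Let $j$ be a small $C^2$ perturbation of $J|_E$, supported in $B_{R_0}$, that is Morse on $E\cap B_R$. Take a radial cutoff $\zeta$ equal to $1$ on $B_{R-1}$ and to $0$ outside $B_R$, and put
$$J_1=\zeta\Big(j(x)+\frac12\|w\|^2\Big)+(1-\zeta)J .$$
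The maps $\Phi$ and $\nabla\Phi$ send weakly convergent sequences to convergent ones. So $J_1-J\to0$ in $C^1(\cH)$ as $N_0\to\infty$, if the perturbations tend to zero. For large $N_0$ we have $|J_1-J|\le1$, and the segment between $J_1$ and $J_1^+$ satisfies the hypothesis of Lemma \ref{flow} with the same $R_0$. The critical points of $j$ in $B_R$ are close to the compact critical set of $J$, and $D^2\Phi$ is a compact operator. So for large $N_0$ they all have index and coindex at least three.

By Sard's theorem we may choose $L_2'\in[L_2,L_2+1]$ so that
$$W=\{x\in E\cap B_R:\ j\ge-L_2,\ j^+\le L_2'\}$$
is a compact manifold with corners. Its faces are $\partial_-W=W\cap\{j=-L_2\}$ and $\partial_+W=W\cap\{j^+=L_2'\}$. We have $E\cap B_{R_1}\subset W\subset\bar B_{R_2}$. The flow of Lemma \ref{flow} gives, over every prime field,
$$0=\hH(\cH,J_1)=H_*\big(\{J_1^+\le L_2'\}\cup\{J_1\le-L_2\},\ \{J_1\le-L_2\}\big).$$
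The two sets in this pair agree outside $B_{R_2}$. By excision we may intersect them with $B_{R-1}$, and there we may contract $w$ to zero. Hence $H_*(W,\partial_-W)=0$ over every prime field, and so over $\mathbb Z$.

\emph{Step 3. The $s$-cobordism theorem.} Choose a Morse--Smale gradient-like field $V$ along which $j$ decreases, and along which $j^+$ also decreases outside $B_{R_0}$. This is possible because there the segment between $\nabla j$ and $\nabla j^+$ avoids zero. Orbits enter $W$ through $\partial_+W$ and leave through $\partial_-W$. After removing a thin neighborhood of the corner, swept out by orbits, $W$ is a relative cobordism between these faces. Its components without critical points are products.

All critical points lie in the component $W_0$ that contains $E\cap B_{R_1}$. Their indices and coindices are at least three, so $\dim W_0\ge6$ if there are any, and both faces of $W_0$ have the same fundamental group $\pi$ as $W_0$. On an orbit joining two critical points we have $j>-L_1$ and $j^+<L_1$. So every such orbit lies in the simply connected set $E\cap B_{R_1}$.

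Therefore the Morse complex of $W_0$ over $\mathbb Z[\pi]$ is obtained from the integral Morse complex by extension of scalars, with its basis. It is acyclic by Step 2. Its torsion comes from the Whitehead group of the trivial group, so it vanishes. By the $s$-cobordism theorem \cite{Ker,Mil}, $W_0$ is a product relative to its side.

Consequently there is a vector field on $W$, equal to $V$ near $\partial W$, all of whose orbits run from $\partial_+W$ to $\partial_-W$. Away from the corner, each orbit starts at a value of $j$ larger than the value $-L_2$ at which it ends. So there is a smooth function $\tilde j$, equal to $j$ near $\partial W$, with negative derivative along these orbits. Put $\psi_0=\tilde j-j$, extended by zero. Then $|\psi_0|\le2L_2+1$, and $j+\psi_0$ has no critical point in $E\cap\bar B_R$.

\emph{Step 4. A perturbation with bounded support.} Choose a function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ beyond $10L_2$, with $|\chi'|(2L_2+1)\le\frac14$. Put
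$$J_2=J_1+\chi(\|w\|^2)\psi_0(x).$$
On $B_{R-1}$ the $w$-component of $\nabla J_2$ is $(1+2\chi'\psi_0)w$, of norm at least $\frac12\|w\|$. For small $w$ the $x$-component is $\nabla(j+\psi_0)$. Outside $B_{R-1}$ we have $J_2=J_1$. Hence
\begin{equation}\label{lower}
\|\nabla J_2\|\ge c>0\quad\text{on }B_R .
\end{equation}
The function $J_2-J$ is supported in $\bar B_R$ and has bounded gradient. For $N\ge N_0$ let $\psi_N$ be its restriction to $E_N$. Then $\|\nabla\psi_N\|\le C$ with $C$ independent of $N$.

\emph{Step 5. Conclusion.} Suppose that, along a sequence $N\to\infty$, the functional $J+\psi_N\circ P_N$ has a critical point $u^N$. With $x^N=P_Nu^N$ and $f^N_i\propto e^{u^N_i}$, this means
$$u^N=U(f^N)-\nabla\psi_N(x^N).$$
If $\|x^N\|\ge R$, then $u^N$ is a critical point of $J$ outside $B_{R_0}$, which is impossible. So $\|x^N\|<R$, and $P_NU(f^N)$ is bounded in $\cH$.

It follows that any weak limit $\mu$ of $f^N$ satisfies $U(\mu)\in\cH$. Since $A^0$ is invertible, $G\mu_i\in H^1$, so $\mu$ has no atoms. By \eqref{bm}, the exponentials of the components of $U(f^N)$ are bounded in every $L^q$. By the Moser--Trudinger inequality, the same holds for $-\nabla\psi_N(x^N)$. Hence $f^N$ is bounded in $L^2$, and $U(f^N)$ is precompact in $\cH$. Thus $u^N-x^N=(1-P_N)U(f^N)\to0$, and
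$$P_N\nabla J_2(x^N)=P_N\big(\nabla\Phi(u^N)-\nabla\Phi(x^N)\big)\to0 .$$
Also $(1-P_N)\nabla J_2(x^N)\to0$, because $\nabla J_2(x^N)$ is a vector of $E_N$ plus a bounded multiple of $\nabla\Phi(x^N)$. This contradicts \eqref{lower}.
\done

\section{Proof of non-existence}

We first allow an extra smooth interaction between the components. An \emph{extended system} consists of the following data:
\begin{itemize}
\item masses $\rho_1,\dots,\rho_n>0$, of which the first four are $\rho^0$;
\item a matrix $A=\operatorname{diag}(A^0,a_5,\dots,a_n)$ with $0\le a_i\rho_i<4\pi$;
\item a polynomial $Q$ of degree at most two in finitely many moments $\int\varphi f_i$, where the $\varphi$ are smooth.
\end{itemize}
Its solutions are the critical points, among positive probability densities, of
\begin{equation}\label{free}
\sum_i\rho_i\int f_i\log f_i-\frac12\sum_{i,j}a_{ij}\rho_i\rho_jG(f_i,f_j)+Q(f).
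\end{equation}
Let the smooth function $Q_i(f)$ be the derivative of $Q$ with respect to $f_i$. The equations are the case $e=0$ of
\begin{equation}\label{ext}
f_i\propto\exp\Big(\sum_ja_{ij}\rho_jGf_j-\rho_i^{-1}Q_i(f)+e_i\Big).
\end{equation}
For any symmetric matrix $A$, if $Q$ is affine these are the equations \eqref{dens} of a Liouville system with smooth positive weights. Our task is to eliminate the quadratic part of $Q$.

\begin{lem}\label{stable}
Suppose an extended system has no solution. Then \eqref{ext} has no solution if the $e_i$ are smooth and sufficiently small in $C^1$, even after sufficiently small changes of $\rho$ and of $a_5,\dots,a_n\ge0$. Likewise, the equation $u=\nabla\Phi(u)-\nabla\psi(P_Nu)+e$ has no solution for small $e\in E_N$.
\end{lem}

\pf{Lemma \ref{stable}}
Otherwise take solutions $f^k$ for perturbations tending to zero. We may assume that $f^k$ converges weakly, so that $Q_i(f^k)$ converges in $C^\infty$. Then $f^k$ solves \eqref{dens} with smooth weights that converge in $C^1$. Theorem \ref{comp} gives compactness of the first four components, and \eqref{bm} gives compactness of the others. The limit solves the unperturbed system, a contradiction. The second assertion follows in the same way, because $\nabla\psi$ takes values in a bounded subset of $E_N$.
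\done

All estimates on $e$ below are uniform over all probability densities, so we may apply Lemma \ref{stable} repeatedly.

\begin{lem}\label{five}
There is an extended system with five components and no solution.
\end{lem}

\pf{Lemma \ref{five}}
Take $N$ and $\psi$ from Proposition \ref{cancel}. Put $y=P_NU(f)\in E_N$. This is a linear function of finitely many moments of $f_1,\dots,f_4$, and $\|y\|\le Y$ for a constant $Y$. Choose $\theta>0$ so large that $\Gamma(x)=\frac\theta2\|x\|^2-\psi(x)$ has positive definite Hessian on $E_N$, and let $\Gamma^*$ be its Legendre transform. Choose $\Lambda$ so large that $X=(Y+\Lambda)/(1+\theta)$ satisfies
$$\theta(X+1)+\sup\|\nabla\psi\|<\Lambda .$$
Let $\gamma$ be a smooth map from $S^2$ to the ball of radius $\Lambda$ in $E_N$. Add a fifth component with mass $t$ and $a_5=0$, and set
$$s=\int\gamma f_5,\qquad Q=\frac12\|y\|^2-\frac{\|y+s\|^2}{2(1+\theta)}+\int\Gamma^*(\gamma)f_5 .$$

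Suppose that this system has a solution, and put $x=(y+s)/(1+\theta)$. Then $\|x\|\le X$. The fifth equation is $f_5\propto\exp\big((\langle x,\gamma\rangle-\Gamma^*(\gamma))/t\big)$, so
$$s=\nabla\Gamma_t(x),\qquad\text{where }\ \Gamma_t(x)=t\log\int e^{(\langle x,\gamma\rangle-\Gamma^*(\gamma))/t}.$$
The first four equations say that $f_i\propto e^{u_i}$ with $u=U(f)+x-y$. Thus $P_Nu=x$. Since $x-y=s-\theta x$, we obtain
$$u=\nabla\Phi(u)-\nabla\psi(x)+\nabla\Gamma_t(x)-\nabla\Gamma(x).$$

For $\|x\|\le X+1$ we have $\|\nabla\Gamma(x)\|<\Lambda$. So if the image of $\gamma$ is sufficiently dense in the ball of radius $\Lambda$, and then $t$ is sufficiently small, $\Gamma_t$ is as close to $\Gamma$ on $\{\|x\|\le X+1\}$ as we wish. Since $\Gamma_t$ is convex and $\Gamma$ is smooth, the gradients are then close on $\{\|x\|\le X\}$. This contradicts Lemma \ref{stable}.
\done

\begin{lem}\label{mob}
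There is an extended system with no solution in which $A$ is positive definite and $Q$ is an affine function plus a finite sum of terms
\begin{equation}\label{term}
\pm\kappa\Big|\int\phi\,\nu\Big|^2 .
\end{equation}
Here $\kappa>0$, $\phi:S^2\to S^2\subset\R^3$ is a M\"obius map, and $\nu$ is of the form $f_i$ or $f_i+f_j$ with $i\ne j$.
\end{lem}

\pf{Lemma \ref{mob}}
Start from Lemma \ref{five}. By Lemma \ref{stable}, we may assume that the quadratic part of $Q$ depends only on the $\Pi f_i$. Here $\Pi$ is the $L^2$ projection onto the space $\mathcal Y$ of spherical harmonics of degrees $1$ to $N'$, for some $N'$. We regard an operator $T$ on $\mathcal Y$ as acting on measures by $T\Pi$, and we write $\langle\cdot,\cdot\rangle$ for the $L^2$ product.

\emph{Step 1. Removing one square.} Suppose that $Q=Q'-(w(p)-w(q))^2$, where $p,q\in S^2$, $w=\sum_iT_if_i$, and the $T_i$ are symmetric operators on $\mathcal Y$. Let $h$ be a smooth positive probability density. Add a component $f_*$ with mass $\epsilon^{-2}$ and zero diagonal entry, and replace $Q$ by
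$$Q'-\sqrt8\,\epsilon^{-1}\int w(f_*-h)-\epsilon^{-2}\int f_*\log h .$$
The new equation is $f_*\propto he^{\sqrt8\epsilon w}$. The new contribution to $Q_i$ is
$$-\sqrt8\,\epsilon^{-1}T_i(f_*-h)=-8T_i\Big(h\big(w-\textstyle\int hw\big)\Big)+O(\epsilon).$$
As $h\to\frac12(\delta_p+\delta_q)$, the main term tends to $-2(w(p)-w(q))T_i(\delta_p-\delta_q)$. This is the derivative of $-(w(p)-w(q))^2$. By Lemma \ref{stable}, for suitable $h$ and small $\epsilon$ the new system has no solution. So the square has been replaced by affine terms and multiples of $\langle T_if_i,f_*\rangle$.

\emph{Step 2. Reduction to symmetric operators.} The quadratic part of $Q$ is a large multiple of $\sum_i\|\Pi f_i\|_2^2$ minus a sum of squares of linear forms $\sum_i\langle\varphi_i,f_i\rangle$, with $\varphi_i\in\mathcal Y$. Fix $p\ne q$ and choose symmetric $T_i$ with $T_i(\delta_p-\delta_q)=\varphi_i$. The linear form is then $w(p)-w(q)$. After applying Step 1 to each square and polarizing, the quadratic part is a sum of terms $\langle T\nu,\nu\rangle$, with $T$ symmetric and $\nu$ as in the lemma.

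\emph{Step 3. Reduction to $\Pi$.} The quadratic forms $(w(p)-w(q))^2$ span all quadratic forms on $\mathcal Y$. Indeed, a symmetric kernel $K\in\mathcal Y\otimes\mathcal Y$ that annihilates them satisfies $2K(p,q)=K(p,p)+K(q,q)$, and integration gives $K=0$. Their average over $p$ and $q$ is $2\|w\|_2^2$. So this form lies in the interior of the convex cone that they generate.

With $w=\Pi\nu$, we can therefore write $\langle T\nu,\nu\rangle$ as a large multiple of $\|w\|_2^2$ minus a finite positive combination of the $(w(p)-w(q))^2$. Apply Step 1 again, now with each $T_i$ a multiple of $\Pi$, and polarize. The quadratic part becomes a linear combination of terms $\|\Pi\nu\|_2^2$.

\emph{Step 4. Approximation of $\Pi$.} The kernel of $\Pi$ is a polynomial in $x\cdot y$. For each $v\in\R^3$ with $|v|<1$ there is a M\"obius map with $|\phi'(x)|=\sqrt{1-|v|^2}/(1-v\cdot x)$, and then
$$1-\phi(x)\cdot\phi(y)=(1-|v|^2)\,\frac{1-x\cdot y}{(1-v\cdot x)(1-v\cdot y)} .$$
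Divide by $1-|v|^2$, average over $|v|=r$, and take the coefficient of $r^{2k}$. The result is
$$(1-x\cdot y)\sum_{i+j=2k}\int_{S^2}(e\cdot x)^i(e\cdot y)^j\,de .$$
By the Funk--Hecke formula, each integral is a polynomial in $x\cdot y$ of degree $\min(i,j)$. So the whole expression has degree exactly $k+1$. Hence the closed linear span in $C^2(S^2\times S^2)$ of $1$ and the kernels $\phi(x)\cdot\phi(y)$ contains all polynomials in $x\cdot y$.

By Lemma \ref{stable}, we may replace each $\|\Pi\nu\|_2^2$ by a combination of terms \eqref{term}. By the same lemma we may finally make $a_5,\dots,a_n$ positive.
\done

Each term \eqref{term} will be produced by one nearly critical component. We need its response to a potential that may have small logarithmic singularities.

\begin{lem}\label{resp}
Let $\beta=8\pi\pm\delta$ with $0<\delta<1$. There are $\epsilon_0$ and $C$, depending on $\beta$, with the following property. If $\nu$ is a smooth function with $\|\nu\|_1\le\epsilon\le\epsilon_0$, then every solution of $f\propto\exp(\beta Gf+G\nu)$ satisfies
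$$\|f-1-(1-\beta G)^{-1}G\nu\|_4\le C\epsilon^2 .$$
\end{lem}

\pf{Lemma \ref{resp}}
We first show that $f^k\to1$ in $L^4$ whenever $\|\nu^k\|_1\to0$. We may assume $\int\nu^k=0$. By \eqref{bm}, $e^{\pm G\nu^k}\to1$ in every $L^q$. Suppose that the weak limit of $\beta f^k$ has no atom of mass $2\pi$ or more. Then \eqref{bm} bounds $f^k$ in $L^q$ for some $q>1$. So $Gf^k$ converges uniformly along a subsequence, and Theorem \ref{scalar}(1) identifies the limit of $f^k$ as $1$.

Otherwise, choose $r_k\to0$ and $x_k$ such that the largest mass of $\beta f^k$ in a ball of radius $r_k$ equals $\pi$ and is attained on $B_{r_k}(x_k)$. Push everything forward by a M\"obius map that takes this ball to the southern hemisphere and $x_k$ to the south pole. Let $\tilde f^k$, $\tilde\nu^k$ and $\omega^k$ be the images of $f^k$, $\nu^k$ and $1$. The measure $-\Delta\log f+8\pi$ transforms by push-forward, so
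$$\tilde f^k\propto\exp\big(\beta G\tilde f^k+(8\pi-\beta)G\omega^k+G\tilde\nu^k\big).$$
The measures $\omega^k$ concentrate at the north pole. The normalizing factor is at most $1$, by Jensen's inequality.

Away from the north pole, the atoms of the limit of $\beta\tilde f^k$ have mass at most $\pi$. By \eqref{bm}, $\tilde f^k$ converges there in $L^1_{loc}$ along a subsequence. The limit $\tilde f$ is non-zero, has finite mass, and solves $-\Delta\log\tilde f+8\pi=\beta\tilde f$. By the classification of Chen--Li \cite{ChLi}, $\beta\int\tilde f=8\pi$. Hence $\beta=8\pi+\delta$, and $\beta\tilde f^k$ leaves an atom of mass $\delta$ at the north pole. But now $(8\pi-\beta)G\omega^k$ is bounded above and $\delta<1$. So \eqref{bm} bounds $\tilde f^k$ in some $L^q$, $q>1$, near the north pole as well. This contradicts the presence of the atom.

Thus $\|f-1\|_4$ is small when $\epsilon_0$ is small. We have $\|G(f-1)\|_\infty\le C\|f-1\|_4$. By \eqref{bm} we also have $\|G\nu\|_8\le C\epsilon$ and $\|e^{G\nu}-1-G\nu\|_8\le C\epsilon^2$. Expanding the equation gives
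$$(1-\beta G)(f-1)=G\nu+O(\|f-1\|_4^2+\epsilon^2)\quad\text{in }L^4 .$$
Since $1-\beta G$ is invertible on $L^4$, we first get $\|f-1\|_4\le C\epsilon$, and then the stated estimate.
\done

\pf{Theorem \ref{nonex}}
Take the extended system of Lemma \ref{mob}, and let $\delta$ and $\epsilon$ be small. For each term \eqref{term}, introduce a new component $f_*$ and put
$$\beta=8\pi\pm\delta,\qquad\rho_*=\frac{16\pi\kappa\delta}{3\epsilon^2},\qquad\omega=|\phi'|^2,$$
with the same sign as in \eqref{term}. In \eqref{free}, replace that term by
\begin{equation}\label{amp}
\rho_*\Big[\int f_*\log\frac{f_*}\omega-\frac\beta2G(f_*-\omega,f_*-\omega)+\epsilon\,G\Big(f_*-\omega,\ \nu-\omega\int\nu\Big)\Big].
\end{equation}
After all these replacements the functional has the form \eqref{free} with $Q$ affine. So its critical points are the solutions of a Liouville system with smooth positive weights.

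\emph{The matrix.} Consider the symmetric matrix $(a_{ij}\rho_i\rho_j)$. The new diagonal entries are $\beta\rho_*$. The new off-diagonal entries are $-\epsilon\rho_*$ between $f_*$ and the components occurring in its $\nu$, and zero otherwise. So all off-diagonal entries are non-positive. The Schur complement of the new diagonal block differs from the old positive definite matrix by terms of size $\epsilon^2\rho_*/\beta=O(\delta)$. The number of these terms is fixed. Hence $A$ is positive definite for small $\delta$, whatever $\epsilon$ is.

\emph{Non-existence.} The form $G(\cdot,\cdot)$ is conformally invariant on measures of mass zero. So, in analyzing one term \eqref{amp}, we may push all densities forward by $\phi$ and assume that $\phi$ is the identity and $\omega=1$. The equation for $f_*$ is then
$$f_*\propto\exp(\beta Gf_*-\epsilon G\nu),\qquad\|\nu\|_1\le2 .$$
If $f_i$ occurs in $\nu$, the contribution of \eqref{amp} to $Q_i$ in \eqref{ext} is $\epsilon\rho_*G(f_*-1)$. Since $G$ maps $L^4$ to $C^1$, Lemma \ref{resp} gives, for fixed $\delta$,
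\begin{equation}\label{feed}
\epsilon\rho_*G(f_*-1)=-\frac{16\pi\kappa}3\,\delta\,G(1-\beta G)^{-1}G\nu+O(\epsilon)\quad\text{in }C^1 .
\end{equation}

On the harmonics of degree one, $G=1/8\pi$ and $1-\beta G=\mp\delta/8\pi$. On their complement, $(1-\beta G)^{-1}$ is bounded on $L^4$ uniformly in $\delta$. Also $G$ maps $L^1$ to $L^4$, and the degree one part of $\nu$ is $3x\cdot\int x\nu$. Therefore the main term in \eqref{feed} equals
$$\pm2\kappa\,x\cdot\int x\,\nu+O(\delta)\quad\text{in }C^1,$$
uniformly in $\nu$. Up to the error, this is the derivative of \eqref{term} with respect to $f_i$.

Thus the old components of any solution solve \eqref{ext} for the system of Lemma \ref{mob}, with a smooth error $e$. This error is arbitrarily small in $C^1$ if we choose first $\delta$ and then $\epsilon$ small. By Lemma \ref{stable} there is no solution.

\emph{Openness.} Now fix $A$, and perturb $\rho$ slightly and the weights slightly in $C^2$. In the equation for $f_*$, this amounts to adding to $\epsilon\nu$ a smooth function of arbitrarily small $L^1$ norm. So Lemma \ref{resp} still applies, and \eqref{feed} holds with an arbitrarily small additional error. In the equations for the old components, the perturbation is covered by Lemma \ref{stable}, because the $f_*$ are bounded in $L^4$. Hence there is no solution for any $(\rho,h)$ in a neighborhood of the data just constructed.

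Finally, if $A$ is reducible, the system splits into its irreducible blocks. If every block were solvable for data arbitrarily close to the given ones, the whole system would be as well. So one block has no solution for any nearby data, and we keep only that block.
\done

\end{document}
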